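\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hom}{Hom}

\title[Euler obstructions and dual degrees]{Euler obstructions and dual degrees of toric varieties via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of N{\o}dland on toric surfaces and $3$-folds, without the formulas of Matsui and Takeuchi. The dual degree of a normal toric surface, in particular of a weighted projective plane, comes from counting the nodes in one pencil. The inequality $\Eu\geq 1$ at an isolated toric $3$-fold singularity comes from duality on the link. The counterexamples to the conjecture of Matsui and Takeuchi come from the Milnor number of $xy+z^r$.
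\end{abstract}

\maketitle

\noindent\textbf{Keywords.} toric varieties, local Euler obstruction, complex link, dual varieties, weighted projective spaces

\section{Introduction}

MacPherson's local Euler obstruction \cite{Mac} is an integer $\Eu(x)$ attached to each point of a complex variety, equal to $1$ if the point is smooth. Matsui and Takeuchi \cite{MT} expressed it, for toric varieties, by a recursion involving lattice volumes, and gave a formula for the degree of the dual variety in terms of it. They conjectured that a normal projective toric variety with $\Eu\equiv1$ is smooth.

N{\o}dland \cite{N} worked out their formulas in dimensions $2$ and $3$. For surfaces his theorem gives the dual degree of $\p(k,m,n)$ by three continued fractions. For $3$-folds he proved that $\Eu\geq1$ at an isolated singular point, described the case of equality, and disproved the conjecture. We reprove all of these statements in their original generality, including non-normal $3$-folds. They are Theorem \ref{wpp}, Theorem \ref{main}, Corollary \ref{equality} and Example \ref{counter}.

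The proofs in \cite{N} have two layers. The first consists of the formulas of \cite{MT}, which rest on nearby cycles, the Bernstein--Khovanskii--Kouchnirenko theorem and Ernstr\"om's degree formula. The second evaluates the resulting volumes. It uses a lemma on lattice indices, Pick's formula and an extension of it to polyhedral surfaces, a duality for continued fractions, and a computer calculation. We avoid both layers by looking at a general hyperplane section directly. Lattice volumes at a singular point appear only in the criterion for equality, which is itself a statement about lattice points. There we use Kouchnirenko's formula and then count as N{\o}dland does.

Our tools are classical, and the contribution is their use for these results. Counting the singular members of a pencil is the method of Zeuthen and Segre; see \cite{De} for a modern account. The local terms that it produces here are the Euler obstructions found by Gonz\'alez-Sprinberg \cite{GS}. Our duality argument is the one Milnor used for hypersurfaces \cite[\S6]{Mi}. For normal toric $3$-folds the vanishing of $b_1$ that it gives also follows from a much deeper theorem of Greuel and Steenbrink \cite{GrSt}, which we do not need. The quotients of $xy+z^r$ are among Wahl's smoothings with Milnor number zero \cite{Wa}. For recent related work see \cite{FT} on Euler obstructions of complete intersections, and \cite{Se} on the positivity of alternating sums of volumes.

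In Section 2 we state the standard facts we use. In Section 3 we compute the dual degree of a toric surface. In Section 4, which is independent of Section 3, we treat $3$-folds. In Section 5 we determine the surfaces whose dual is not a hypersurface.

\section{The local Euler obstruction}

Homology and cohomology have rational coefficients. Let $U\subset\C^\nu$ be an $n$-dimensional variety through $0$ with $U\setminus\{0\}$ smooth, and let $\ell$ be a general linear form. Let $B$ be the open ball of radius $\varepsilon$ about $0$, and take $0<t\ll\varepsilon\ll1$. The \emph{link} and the \emph{complex link} are
\[ S=U\cap\partial B,\qquad L=U\cap B\cap\ell^{-1}(t). \]
We use three facts about them.

\begin{enumerate}
\item[(F1)] $\Eu(0)=\chi(L)$, for any embedding of $U$. This is the topological definition of $\Eu$, adopted in \cite[\S4]{MT}. It agrees with MacPherson's by \cite[Thm.~3.1]{BLS}.
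\item[(F2)] (Milnor's fibration theorem, in the form of \cite{Ha}; see also \cite{CSS}.) The map $\ell/|\ell|\colon S\setminus\ell^{-1}(0)\to S^1$ is a fibre bundle with fibre diffeomorphic to $L$. The closure of a fibre is a compact manifold with boundary $S\cap\ell^{-1}(0)$.
\item[(F3)] (Andreotti--Frankel \cite{AF}.) A Stein manifold has no homology in degrees above its complex dimension. Thus $H_j(L)=0$ for $j\geq n$.
\end{enumerate}

\subsection{Definitions and notation for toric varieties}

Our reference is \cite{CLS}. Let $M$ and $N$ be dual lattices, let $T=\Hom(M,\C^*)$, and let $P\subset M_\R$ be a lattice polytope of full dimension. The characters $\chi^a$, $a\in P\cap M$, define a projective toric variety $X=X_{P\cap M}\subset\p^\nu$. It is normal if $P$ is a polygon, but not in general. We take $M$ to be generated by the differences of lattice points of $P$; shrinking $M$ to achieve this does not change $X$.

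A vertex $v$ of $P$ gives a torus fixed point, also denoted $v$. When working near it we translate $v$ to the origin of $M$. Then $P$ spans a cone $\sigma^\vee$, with dual $\sigma\subset N_\R$, and $v$ is the origin of an affine chart $U$ whose coordinates are the $\chi^a$ with $0\neq a\in P\cap M$.

We write $\frac1r(a_1,\dots,a_n)$ for the quotient of $\C^n$ by the $r$-th roots of unity acting with weights $a_1,\dots,a_n$. We put $\delta(X)=\deg X^\vee$ if the dual variety $X^\vee$ is a hypersurface, and $\delta(X)=0$ otherwise.

\section{The surface case}

Let $P$ be a polygon with normalized area $\Vol(P)$ and lattice perimeter $E(P)$. Let $\pi\colon Y\to X$ be the minimal resolution at each singular fixed point, and the blowup at each smooth fixed point.

We recall the structure of $Y$ from \cite[Ch.~10]{CLS}. The fibre over $v$ is a chain $E_v=E_1+\dots+E_r$ of smooth rational curves; put $b_i=-E_i^2$. The cone $\sigma$ is divided into smooth cones by primitive vectors $u_0,\dots,u_{r+1}$, where $u_1,\dots,u_r$ correspond to the $E_i$. If $v$ is singular of type $\frac1d(1,q)$ with $0<q<d$, the $u_i$ are the successive lattice points on the compact edges of $\Conv(\sigma\cap N\setminus\{0\})$, and
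\[ \frac dq=[b_1,\dots,b_r]^-=b_1-\cfrac{1}{b_2-\cfrac{1}{\dots-\cfrac1{b_r}}},\qquad b_i\geq2 . \]
If $v$ is smooth then $r=b_1=1$, and we write $1=[1]^-$.

The following is the toric case of a theorem of Artin \cite{Ar}.

\begin{lemma}\label{ideal}
The maximal ideal of $v$ generates the ideal $\OO_Y(-E_v)$.
\end{lemma}

\begin{proof}
Its elements vanish on $E_v$. So it suffices to find, on the chart given by $u_i,u_{i+1}$, an equation of $E_v$ of the form $\chi^a$ with $0\neq a\in\sigma^\vee$. For $i=0$ and $i=r$, take the primitive inner normal of the adjacent edge of $\sigma$. For $0<i<r$, take the $a$ that equals $1$ on $u_i$ and $u_{i+1}$. By convexity it is at least $1$ on every $u_j$, so it lies in $\sigma^\vee$.
\end{proof}

\begin{proposition}\label{surface}
Let $b_{v,1},\dots,b_{v,r_v}$ be the numbers $b_i$ at the vertex $v$. Then
\[ \delta(X)=3\Vol(P)-2E(P)+\sum_v\sum_i(2-b_{v,i}). \]
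\end{proposition}

\begin{proof}
Let $H$ be the pullback to $Y$ of the hyperplane class. We have $H^2=\Vol(P)$. Since $-K_Y$ is the sum of the invariant curves, $-K_Y\cdot H=E(P)$. Counting fixed points gives $c_2(Y)=\sum_v(r_v+1)$.

Take general linear forms $s_0,s_1$, and consider the section $\omega=s_0\,ds_1-s_1\,ds_0$ of $\Omega^1_Y(2H)$. If its zeros are simple, their number is
\begin{equation}\label{c2}
 c_2(\Omega^1_Y(2H))=4H^2+2K_Y\cdot H+c_2(Y)=4\Vol(P)-2E(P)+\sum_v(r_v+1).
\end{equation}
Away from the base points of the pencil $\langle s_0,s_1\rangle$, the form $\omega$ is locally a unit times $d\varphi$, where $\varphi$ is $s_1/s_0$ or $s_0/s_1$. There its zeros are the singular points of members of the pencil, and a node is a simple zero. Let $X^\circ$ be $X$ minus its fixed points. There are three kinds of zeros.

\emph{Base points.} By Bertini's theorem there are $H^2=\Vol(P)$ of them, all in $X^\circ$, and $s_0,s_1$ are local coordinates at each. So they are simple zeros.

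\emph{Other zeros in $X^\circ$.} The pairs $(x,h)$ consisting of a point $x\in X^\circ$ and a hyperplane $h$ tangent to $X$ at $x$ form a projective bundle $Z$ over $X^\circ$, of dimension $\nu-1$ (empty if $\nu=2$). If $X^\vee$ is a hypersurface, then $Z\to X^\vee$ is birational, by the biduality theorem \cite[Ch.~1, \S1]{GKZ}. Otherwise a general line misses $X^\vee$. In both cases the preimage in $Z$ of our general pencil consists of $\delta(X)$ reduced points. None lies over a base point, since every member is smooth there. With $\lambda$ as parameter on the pencil, the preimage has local equations $\varphi=\lambda$, $d\varphi=0$. It is therefore the zero scheme of $d\varphi$, and we get $\delta(X)$ simple zeros.

\emph{Zeros on $E_v$.} The member through $v$ is a general hyperplane through $v$, and the equations of such hyperplanes generate the maximal ideal. By Lemma \ref{ideal} this member pulls back to $E_v+C$, where $C$ is general in a system with no base points on $E_v$. By Bertini's theorem $C$ meets $E_v$ transversally at smooth points. So the zeros on $E_v$ are nodes of $E_v+C$. From $(E_v+C)\cdot E_i=0$ we see that exactly $b_{v,i}$ nodes lie on $E_i$. The points $E_i\cap E_{i+1}$ are counted twice, so there are $\sum_ib_{v,i}-(r_v-1)$ simple zeros.

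Subtracting the first and third counts from \eqref{c2} gives the formula.
\end{proof}

\subsection{Weighted projective planes}

As in \cite{N}, we take the weights of $\p(k,m,n)$ to be reduced, that is, pairwise coprime, and we use the embedding by $\OO(kmn)$.

\begin{theorem}[{\cite[\S5.1]{N}}]\label{wpp}
Let $a,b,c$ be the least non-negative integers with $k\mid m+an$, $\;m\mid n+bk$ and $n\mid k+cm$. Write
\[ \frac k{k-a}=[a_1,\dots,a_r]^-,\quad \frac m{m-b}=[b_1,\dots,b_s]^-,\quad \frac n{n-c}=[c_1,\dots,c_t]^-. \]
Then $\delta(\p(k,m,n))$ equals
\[ 3kmn-2(k+m+n)+\sum_{i=1}^r(2-a_i)+\sum_{i=1}^s(2-b_i)+\sum_{i=1}^t(2-c_i). \]
\end{theorem}

\begin{proof}
The triangle $P$ has vertices $(mn,0,0)$, $(0,kn,0)$, $(0,0,km)$, so its edges have lengths $k,m,n$. Also $\Vol(P)=\OO(kmn)^2=kmn$. Since $m\equiv-an\pmod k$, the point $(1:0:0)$ has type $\frac1k(n,m)=\frac1k(1,k-a)$. The other two fixed points are obtained by cyclic permutation. Now apply Proposition \ref{surface}.
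\end{proof}

By Proposition \ref{defect} below, this number is the degree of the dual variety unless two weights equal $1$, in which case it is $0$.

\section{3-folds}

\subsection{Isolated singularities}

Let $\dim P=3$, and let $v$ be an isolated singular point of $X=X_{P\cap M}$. The singular locus is closed and torus invariant, so $v$ is a fixed point. Every orbit in its chart $U$ has $v$ in its closure, so $U^\circ=U\setminus\{v\}$ is smooth. Let $e\geq3$ be the number of edges of $P$ at $v$. This is also the number of facets at $v$, and the number of rays of $\sigma$.

\begin{theorem}\label{main}
We have $\Eu(v)=1+b_2(L)\geq e-2$. In particular $\Eu(v)\geq1$.
\end{theorem}

\begin{proof}
Let $F=\{x\in S:\ell(x)\in\R_{\geq0}\}$. By (F2), $F$ is homotopy equivalent to $L$, and $S\setminus F\cong L\times(0,2\pi)$. Duality on the closed oriented $5$-manifold $S$, together with (F3), gives
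\[ H^j(S,F)\cong H_{5-j}(S\setminus F)\cong H_{5-j}(L)=0\qquad\text{for } j\leq2. \]
Hence $b_0(L)=b_0(S)$, $b_1(L)=b_1(S)$ and $b_2(L)\geq b_2(S)$.

A lattice point in the interior of $\sigma$ gives an action of $\R_{>0}$ on $U$ with positive weights on all coordinates. Thus $U^\circ\cong S\times\R_{>0}$, and $S$ is connected. The divisor $U^\circ\setminus T$ has $e$ components, so the cohomology sequence of the pair $(U^\circ,T)$ reads
\[ 0\to H^1(U^\circ)\to H^1(T)=M_\Q\to\Q^e\to H^2(U^\circ). \]
The map $M_\Q\to\Q^e$ sends a character to its divisor. It is injective because the rays of $\sigma$ span $N_\R$. So $b_1(S)=0$ and $b_2(S)\geq e-3$. By (F1) and (F3), $\Eu(v)=1-0+b_2(L)\geq e-2$.
\end{proof}

Suppose now that $e=3$. The primitive generators of $\sigma$ embed $M$ in $\Z^3$, and $\sigma^\vee$ becomes the positive octant. Since the proper faces of $\sigma$ are smooth, each coordinate projection $M\to\Z^2$ is onto. Equivalently, each standard basis vector generates $\Z^3/M$. So $G=\Hom(\Z^3/M,\C^*)$ acts freely on $\C^3\setminus\{0\}$, with quotient $U^\circ$.

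The pullback $f$ of $\ell$ to $\C^3$ has an isolated critical point at $0$. Its Milnor fibre has Euler characteristic $1+\mu(f)$, where $\mu$ is the Milnor number \cite[\S7]{Mi}. One may use the preimage of $B$ in place of a round ball to define this fibre \cite[Ch.~2]{Lo}, and it is then an unramified cover of $L$ with group $G$. Therefore
\begin{equation}\label{quot}
 \Eu(v)=\frac{1+\mu(f)}{|G|}.
\end{equation}

Let $\Gamma$ be the union of the compact faces of $\Conv(\sigma^\vee\cap M\setminus\{0\})$. Radial projection shows that it is a closed disc.

\begin{corollary}[{\cite[\S6.2]{N}}]\label{equality}
We have $\Eu(v)=1$ if and only if $e=3$, the disc $\Gamma$ has no interior lattice point, and each $2$-dimensional face of $\Gamma$ has lattice distance $1$ from the origin.
\end{corollary}

\begin{proof}
By Theorem \ref{main} we may assume $e=3$. Then $f$ is a general polynomial with exponents in $P\cap M\setminus\{0\}$, and it contains a power of each variable. The region strictly below its Newton boundary lies in $P$, so it contains no nonzero point of $M$. Hence the Newton boundary is $\Gamma$, whether or not $X$ is normal.

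For such an $f$, Kouchnirenko's formula \cite{Ko} says that $1+\mu(f)=V_3-V_2+V_1$. Here $V_j$ is the total normalized volume of the intersections of the region below $\Gamma$ with the $j$-dimensional coordinate subspaces. The lattice $M$ meets each nonzero coordinate sublattice of $\Z^3$ in a subgroup of index $|G|$. So $V_j/|G|$ is the same volume measured in $M$.

Triangulate $\Gamma$ using all its lattice points, say $i$ in the interior and $b$ on the boundary. By Euler's formula there are $2i+b-2$ triangles $\tau$, each of normalized area $1$. Let $h_\tau\geq1$ be the lattice distance from the plane of $\tau$ to the origin. Then \eqref{quot} becomes
\[ \Eu(v)=\sum_\tau h_\tau-b+3=1+2i+\sum_\tau(h_\tau-1).\qedhere \]
\end{proof}

\subsection{Weighted projective 3-folds}

The counterexamples need only \eqref{quot}.

\begin{proposition}\label{terminal}
A singularity of type $\frac1r(a,-a,c)$, with $a$ and $c$ prime to $r$, has Euler obstruction $1$.
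\end{proposition}

\begin{proof}
The function $xy+z^r$ is invariant and has Milnor number $r-1$. Choose an embedding in which it is one of the coordinates. By upper semicontinuity of the Milnor number, a general linear form has $\mu(f)\leq r-1$. By \eqref{quot}, the integer $\Eu(v)$ satisfies $0<\Eu(v)\leq1$.
\end{proof}

\begin{example}\label{counter}
The singular points of $\p(1,2,3,5)$ have types
\[ \tfrac12(1,-1,1),\qquad\tfrac13(1,-1,2),\qquad\tfrac15(2,-2,1). \]
So this normal projective toric variety is singular and has $\Eu\equiv1$. This is N{\o}dland's counterexample to the conjecture of Matsui and Takeuchi. The same argument gives $\Eu\equiv 1$ whenever the four weights are pairwise coprime and each divides the sum of two others, for instance on $\p(1,1,1,2)$, $\p(1,1,2,3)$ and $\p(1,3,4,5)$. These are the remaining examples in the tables of \cite{N}.
\end{example}

\section{Dual defective varieties}

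To complete Theorem \ref{wpp} we determine when $\delta(X)=0$. The result is well known, and is deduced from the degree formula in \cite[\S7]{N}. We use a circuit instead, following the idea of \cite[Ch.~9]{GKZ} and \cite{Es}.

\begin{proposition}\label{defect}
For a polygon $P$, we have $\delta(X)=0$ if and only if $P$ is equivalent to $\Conv((0,0),(n,0),(0,1))$ for some $n$. This is the polygon of $\p(1,1,n)$.
\end{proposition}

\begin{proof}
Suppose that $P$ contains lattice points $a_1,\dots,a_4$, no three on a line. There are nonzero numbers $c_j$ with $\sum c_j=0$ and $\sum c_ja_j=0$. In exponential coordinates $u\in N_\C$ near $1\in T$,
\[ \sum c_j\chi^{a_j}=\tfrac12\sum c_j\langle a_j,u\rangle^2+\text{higher order terms}. \]
The form $\sum c_jz_j^2$ on $\C^4$ is nondegenerate and $w=(1,1,1,1)$ is isotropic. So the induced form on $w^\perp/\C w$ is nondegenerate, and $u\mapsto(\langle a_j,u\rangle)_j$ identifies $N_\C$ with this space. The hyperplane section above therefore has a node. Thus some fibre of the map $Z\to X^\vee$ from Section 3 has an isolated point, and $\dim X^\vee=\dim Z=\nu-1$.

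If there are no such four points, then $P$ is a triangle with no interior lattice point and at most one edge of length greater than $1$. It is then equivalent to the stated triangle. In this case $X$ is the cone over a rational normal curve. Its tangent planes are constant along the rulings, so $\delta(X)=0$.
\end{proof}

\end{document}
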